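\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}

\def\FF{\mathbb{F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\Laurent{\mathcal A}
\def\Rep#1{\operatorname{Rep}(#1)}
\def\CH{{\operatorname{ch}_q\,}}
\def\qdim{{\operatorname{dim}_q\,}}
\def\Ind{\operatorname{Ind}}
\def\Hom{\operatorname{Hom}}
\def\ba{{\boldsymbol a}}
\def\bi{{\boldsymbol i}}
\def\bj{{\boldsymbol j}}
\def\bl{{\boldsymbol l}}
\def\bm{{\boldsymbol m}}
\def\bp{{\boldsymbol p}}
\def\bu{{\boldsymbol u}}
\def\bv{{\boldsymbol v}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\De{\Delta}
\def\eps{\varepsilon}
\def\words{{\mathbf W}}
\def\f{{\mathbf f}}

\begin{document}

\title[Irreducible modules over KLR algebras]{A Short Proof of the Lyndon Word Classification of Irreducible Modules over Khovanov-Lauda-Rouquier Algebras}
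\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Kleshchev-Ram classification of irreducible modules over Khovanov-Lauda-Rouquier algebras of finite type. It works over any field and for any order on the simple roots, and it includes the existence of cuspidal modules. The main step lifts the Lyndon factorization of a highest weight directly to the module. The rest follows from the fact that the Grothendieck ring at $q=1$ is a polynomial ring. No convex order on the roots is needed.
\end{abstract}
\maketitle

\section{Introduction}

Kleshchev and Ram \cite[Theorem 7.2]{KR} have classified the irreducible modules over the algebras of Khovanov-Lauda \cite{KL1,KL2} and Rouquier \cite{R} in finite type. Such a module is determined by its highest weight, which is a word, and it is the head of a product of cuspidal modules, one for each Lyndon factor of that word. In this paper we give a new proof of this result, see Theorem~\ref{TMain}.

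The proof in \cite{KR} relies on the Lalonde-Ram bijection between good Lyndon words and positive roots \cite{LR}, on the convexity of the resulting order on the roots, and on Leclerc's formula for the leading coefficients of the dual canonical basis \cite{Lec}. The existence of cuspidal modules enters as a hypothesis, supported by geometric results and by explicit constructions. Hill, Melvin and Mondragon \cite{HMM} gave constructions in all finite types for a particular order. McNamara \cite{Mc} then found a uniform algebraic treatment for an arbitrary convex order, see also Kleshchev \cite{Kl} and Tingley and Webster \cite{TW}. He uses convexity to control the restrictions of cuspidal modules, applies the Mackey filtration, and deduces the irreducibility of powers of cuspidal modules from the dual PBW basis; in \cite{Kl} the last step uses extremal words. These results are more general than ours. To recover the theorem of \cite{KR} from them, one must still prove that the Lyndon order is convex and identify the highest weights.

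We replace these steps by two observations. First, the tensor factors of a parabolic subalgebra commute, so in the submodule generated by a highest weight space each factor of the highest weight is an upper bound {\em separately}. It follows in a few lines that every irreducible module is a quotient of an ordered product of cuspidal modules (Proposition~\ref{PKey}). Second, in a degree which is not a root, the Grothendieck ring is spanned over $\Z$ by products. The triangular decomposition matrix is then invertible over $\Z$, so its diagonal entries are $1$. This gives the irreducibility of powers (Proposition~\ref{PInd}). The Lalonde-Ram bijection and Leclerc's formula come out as consequences.

Obtaining a cuspidal module as the one irreducible module left over in a count is McNamara's idea. Our second observation is related to his use of indivisibility in the Grothendieck group \cite[\S3]{Mc}. The passage from irreducible powers to irreducible heads is taken from \cite{KR}.

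We quote general facts on induction and duality, the Khovanov-Lauda categorification theorem, and Kostant's basis of the classical enveloping algebra over $\Z$. One assertion of the theorem compares a weight multiplicity with a coefficient of the dual canonical basis. The facts about that basis recalled in \S\ref{SSDual} are used for this comparison only.

\section{Preliminaries}

\subsection{Cartan datum and parameters}
Fix a field $\FF$ and a Cartan datum $(I,\cdot)$ of finite type, with Cartan integers $a_{ij}=2(i\cdot j)/(i\cdot i)$. We regard $I$ as the set of simple roots, and write $\De_+\subset Q_+:=\bigoplus_{i\in I}\Z_{\geq0}\,i$ for the set of positive roots. The {\em height} of $\sum c_i\,i$ is $\sum c_i$. Put $\Laurent:=\Z[q,q^{-1}]$, with the bar-involution $q\mapsto q^{-1}$. For $\be\in\De_+$ put
$$
q_\be:=q^{(\be\cdot\be)/2},\qquad [n]^!_\be:=\prod_{r=1}^n\frac{q_\be^r-q_\be^{-r}}{q_\be-q_\be^{-1}}.
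$$

\subsection{Words}
A {\em word} is a finite sequence $\bi=(i_1,\dots,i_d)$ in $I$. Put $|\bi|:=i_1+\dots+i_d\in Q_+$ and $\words^\al:=\{\bi\mid |\bi|=\al\}$. A permutation $w\in S_d$ acts on words of length $d$ by moving the letter in place $a$ to place $w(a)$.

Let $\bu_1,\dots,\bu_k$ be words of total length $d$. A {\em shuffle} of them is an element $w\in S_d$ which is increasing on the places occupied by each $\bu_r$ in the concatenation $\bu_1\cdots\bu_k$. Its {\em result} is the word $w(\bu_1\cdots\bu_k)$.

Fix any total order on $I$. Words are ordered lexicographically, a proper prefix of a word being smaller than that word. A non-empty word $\bl$ is {\em Lyndon} if $\bl<\bv$ for every non-empty proper suffix $\bv$ of $\bl$. Each word can be written in exactly one way as $\bl_1\cdots\bl_k$ with Lyndon words $\bl_1\geq\dots\geq\bl_k$, see \cite{Reu}. This is its {\em canonical factorization}, and the $\bl_r$ are its {\em Lyndon factors}.

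\section{Khovanov-Lauda-Rouquier algebras}

\subsection{The definition}
Put $Q_{ii}:=0$, put $Q_{ij}:=1$ if $i\cdot j=0$, and put $Q_{ij}(u,v):=\epsilon_{ij}(u^{-a_{ij}}-v^{-a_{ji}})$ if $i\cdot j<0$, where $\epsilon_{ij}=-\epsilon_{ji}$ are fixed signs. For $\al\in Q_+$ of height $d$, the $\FF$-algebra $R_\al$ is generated by orthogonal idempotents $e(\bi)$, $\bi\in\words^\al$, with sum $1$, and by elements $y_1,\dots,y_d,\psi_1,\dots,\psi_{d-1}$. The $y_t$ commute with each other and with the $e(\bi)$. With $s_r=(r,r+1)$, the remaining relations are
\begin{gather*}
\psi_re(\bi)=e(s_r\bi)\psi_r,\qquad \psi_r\psi_t=\psi_t\psi_r\quad(|r-t|>1),\\
(y_t\psi_r-\psi_ry_{s_r(t)})e(\bi)=\de_{i_r,i_{r+1}}(\de_{t,r+1}-\de_{t,r})e(\bi),\\
\psi_r^2e(\bi)=Q(y_r,y_{r+1})e(\bi),\\
(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)e(\bi)
=\de_{i_r,i_{r+2}}\tfrac{Q(y_{r+2},y_{r+1})-Q(y_r,y_{r+1})}{y_{r+2}-y_r}e(\bi),
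\end{gather*}
where $Q=Q_{i_r,i_{r+1}}$. The elements $e(\bi)$, $y_re(\bi)$ and $\psi_re(\bi)$ have degrees $0$, $i_r\cdot i_r$ and $-i_r\cdot i_{r+1}$. The results of \cite{KL1} quoted below hold for all Cartan data by \cite{KL2}.

\subsection{Basic representation theory}\label{SSRep}
All modules and submodules are graded. Let $\Rep{R_\al}$ be the category of finite dimensional $R_\al$-modules. Its Grothendieck group $[\Rep{R_\al}]$ is an $\Laurent$-module, with $q^m$ acting as the upward degree shift $\langle m\rangle$. For $M\in\Rep{R_\al}$ put
$$
M_\bi:=e(\bi)M,\qquad \CH M:=\sum_{\bi\in\words^\al}(\qdim M_\bi)\,\bi,
$$
where $\qdim$ is the graded dimension. The words $\bi$ with $M_\bi\neq0$ are the {\em weights} of $M$, and the largest of them is its {\em highest weight}. The anti-automorphism of $R_\al$ fixing the generators makes the graded dual of $M$ into a module $M^\circledast$, with $\qdim(M^\circledast)_\bi=\overline{\qdim M_\bi}$.

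Every irreducible $R_\al$-module is finite dimensional and absolutely irreducible, and exactly one of its shifts is self-dual \cite[Proposition 2.12, Corollary 3.19, \S3.2]{KL1}. In particular, the irreducible modules over $R_{\be_1,\dots,\be_k}:=R_{\be_1}\otimes\dots\otimes R_{\be_k}$ are exactly the outer tensor products $L_1\boxtimes\dots\boxtimes L_k$ of irreducible modules.

\subsection{Induction}
If $\al=\be_1+\dots+\be_k$, concatenation of words embeds $R_{\be_1,\dots,\be_k}$ into $R_\al$ as a non-unital subalgebra. The corresponding induction functor $\Ind$ is exact, transitive, and left adjoint to restriction. Write $M_1\circ\dots\circ M_k:=\Ind(M_1\boxtimes\dots\boxtimes M_k)$. By \cite[Proposition 2.16]{KL1},
\begin{equation}\label{EShuffle}
(M_1\circ\dots\circ M_k)_\bi=\bigoplus\psi_w\otimes(M_1)_{\bu_1}\otimes\dots\otimes(M_k)_{\bu_k},
\end{equation}
summing over all $\bu_r\in\words^{\be_r}$ and all shuffles $w$ of $\bu_1,\dots,\bu_k$ with result $\bi$. Here $\psi_w$ is the product of the $\psi_r$ along a fixed reduced expression of $w$. Each summand is a copy of $\bigotimes_r(M_r)_{\bu_r}$, shifted by the degree of $\psi_we(\bu_1\cdots\bu_k)$.

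For $M\in\Rep{R_\be}$ and $N\in\Rep{R_\ga}$ we also have
\begin{equation}\label{EDual}
(M\circ N)^\circledast\cong (N^\circledast\circ M^\circledast)\langle\be\cdot\ga\rangle
\end{equation}
by \cite[Theorem 2.2]{LV}, see \cite[Lemma 2.3]{BKM}.

\section{Quantum groups and the Grothendieck ring}

\subsection{Categorification}
Let $\f=\bigoplus_{\al\in Q_+}\f_\al$ be Lusztig's $\Q(q)$-algebra \cite{Lu}, with generators $\theta_i$, $i\in I$, subject to the quantum Serre relations. Let $\f_\Laurent$ be the $\Laurent$-subalgebra generated by the elements $\theta_i^{(n)}=\theta_i^n/[n]_i^!$. We identify an element $x$ of the graded dual $\f^*$ with the linear combination of words $\sum_\bi x(\theta_{i_1}\cdots\theta_{i_d})\,\bi$. If $x\neq0$, the largest word occurring in it is denoted $\max(x)$. The words of the form $\max(x)$ are called {\em good}. They form the set $\words_+=\bigsqcup_\al\words_+^\al$.

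Khovanov and Lauda identify $\f_\Laurent$ with the Grothendieck group of finitely generated projective modules, so that $\theta_{i_1}\cdots\theta_{i_d}$ is the class of $R_\al e(\bi)$. Indecomposable projective modules and irreducible modules give dual bases, so their theorem can be stated as follows.

\begin{Theorem}[{\cite[\S3]{KL1}, \cite[Theorem 8]{KL2}}]\label{TKL}
The $\Laurent$-module $(\f_\Laurent)_\al$ is free of finite rank, and $\CH$ is an isomorphism from $[\Rep{R_\al}]$ onto $\Hom_\Laurent((\f_\Laurent)_\al,\Laurent)\subset\f^*$.
\end{Theorem}

\subsection{\boldmath Specialization at $q=1$}
Let $\mathfrak n$ be the positive nilpotent subalgebra of the semisimple Lie algebra attached to $(I,\cdot)$, with a Chevalley basis $\{E_\be\mid\be\in\De_+\}$. Let $U_\Z\subset U(\mathfrak n)$ be the subring generated by all $E_i^n/n!$ with $i\in I$. We need two classical facts. First, $\theta_i^{(n)}\mapsto E_i^n/n!$ identifies $\f_\Laurent/(q-1)\f_\Laurent$ with $U_\Z$, see \cite[\S33.1]{Lu}. Second, the products
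$$
E^{(\bm)}:=\prod_{\be\in\De_+}E_\be^{m_\be}/m_\be!\qquad(\bm\in\Z_{\geq0}^{\De_+}),
$$
taken in any fixed order, form a $\Z$-basis of $U_\Z$, see \cite{Ko} and \cite[II.1.12]{Ja}.

Put $G_\al:=[\Rep{R_\al}]/(q-1)[\Rep{R_\al}]$. This is the free abelian group on the irreducible $R_\al$-modules up to isomorphism and shift. From now on $[M]$ denotes the class of $M$ in $G_\al$. The product $\circ$ makes $G:=\bigoplus_\al G_\al$ a $Q_+$-graded ring. The next lemma is well known.

\begin{Lemma}\label{LPoly}
The ring $G$ is a commutative polynomial ring $\Z[x_\be\mid\be\in\De_+]$ with $x_\be\in G_\be$.
\end{Lemma}
\begin{proof}
Setting $q=1$ in Theorem~\ref{TKL} identifies $G$ with the graded dual of $U_\Z$, so that $[M]$ takes the value $\dim M_\bi$ on $E_{i_1}\cdots E_{i_d}$. The $E_i$ are primitive, so by (\ref{EShuffle}) the product of $G$ is dual to the coproduct of $U_\Z$. This coproduct sends $E^{(\bm)}$ to $\sum_{\bm'+\bm''=\bm}E^{(\bm')}\otimes E^{(\bm'')}$. Hence the basis $\{x^\bm\}$ dual to $\{E^{(\bm)}\}$ satisfies $x^{\bm'}x^{\bm''}=x^{\bm'+\bm''}$.
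\end{proof}

\section{Combinatorics of words}

\begin{Lemma}\label{LConcat}
If $\bl$ is Lyndon, then any concatenation of words smaller than $\bl$ is smaller than $\bl$.
\end{Lemma}
\begin{proof}
It is enough to treat two words $\bu,\bv<\bl$. If $\bu$ is not a prefix of $\bl$, then clearly $\bu\bv<\bl$. Otherwise $\bl=\bu\bl'$ with $\bl'$ non-empty, and $\bv<\bl\leq\bl'$ gives $\bu\bv<\bl$.
\end{proof}

Call a shuffle of $\bl_1,\dots,\bl_k$ a {\em block permutation} if it moves each $\bl_r$, as a whole, onto the places of some $\bl_t$ equal to $\bl_r$. The following fact goes back to Radford \cite{Ra}, see also \cite[Theorem 6.1]{Reu} and \cite[\S5]{KR}. We include a short proof.

\begin{Lemma}\label{LShuffle}
Let $\bi=\bl_1\cdots\bl_k$ be a canonical factorization. For each $r$, let $\bu_r\leq\bl_r$ be a word of the same length as $\bl_r$. If a shuffle $w$ of $\bu_1,\dots,\bu_k$ has result $\bj\geq\bi$, then $\bu_r=\bl_r$ for all $r$, $w$ is a block permutation, and $\bj=\bi$.
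\end{Lemma}
\begin{proof}
Replacing a word $\bu_r<\bl_r$ by $\bl_r$ strictly increases the result of $w$. So it suffices to treat the case where $\bu_r=\bl_r$ for all $r$. We use induction on the length of $\bi$, and may assume that $k\geq2$.

Let $\bp$ be the prefix of $\bj$ of the same length as $\bl_1$. Then $\bp\geq\bl_1$, and $\bp$ is the result of a shuffle of prefixes $\bp_r$ of the words $\bl_r$. Note that $\bp_r\leq\bl_r\leq\bl_1$.

Suppose that $\bp_r<\bl_1$ for all $r$. The largest Lyndon factor of a word is a prefix of it, so all Lyndon factors of all the $\bp_r$ are smaller than $\bl_1$. Now $\bp$ is shorter than $\bi$ and is the result of a shuffle of these factors. By induction, $\bp$ is at most their concatenation in non-increasing order. Lemma~\ref{LConcat} gives $\bp<\bl_1$, a contradiction.

Thus $\bp_r=\bl_r=\bl_1$ for some $r$. By comparing lengths, $w$ moves the whole of $\bl_r$ to the front. Delete this factor. What remains is a shuffle of $\bl_2,\dots,\bl_k$ with result at least $\bl_2\cdots\bl_k$, and induction applies.
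\end{proof}

\section{Cuspidal modules}

An irreducible module is {\em cuspidal} if its highest weight is a Lyndon word. Highest weights are good by Theorem~\ref{TKL}, so this agrees with the definition in \cite{KR}. An {\em ordered product} is a module $L_1\circ\dots\circ L_k$, where the $L_r$ are cuspidal and their highest weights satisfy $\bl_1\geq\dots\geq\bl_k$. In this section we assume nothing about existence or uniqueness of cuspidal modules.

\begin{Lemma}\label{LProduct}
Let $M=L_1\circ\dots\circ L_k$ be an ordered product as above, and let $\bi=\bl_1\cdots\bl_k$. Then $M$ and all its non-zero quotients have highest weight $\bi$. Moreover,
\begin{equation}\label{ETop}
M_\bi=\bigoplus_w\psi_w\otimes(L_1)_{\bl_1}\otimes\dots\otimes(L_k)_{\bl_k},
\end{equation}
where $w$ runs over the block permutations.
\end{Lemma}
\begin{proof}
By (\ref{EShuffle}) and Lemma~\ref{LShuffle}, the highest weight of $M$ is $\bi$ and (\ref{ETop}) holds. Since $L_1\boxtimes\dots\boxtimes L_k$ is irreducible, the summand with $w=1$ generates $M$. So $M_\bi$ has non-zero image in every non-zero quotient.
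\end{proof}

The converse is the main step of the proof. It lifts to modules the fact that factors of good words are good, see \cite{LR} and \cite[Lemma 13]{Lec}.

\begin{Proposition}\label{PKey}
Every irreducible module is a quotient of an ordered product.
\end{Proposition}
\begin{proof}
Let $L$ be irreducible, and let $\bi=\bl_1\cdots\bl_k$ be the canonical factorization of its highest weight. Put $\be_r:=|\bl_r|$ and $V:=R_{\be_1,\dots,\be_k}L_\bi\subset L$.

We claim that if $e(\bu_1\cdots\bu_k)V\neq0$ with $\bu_r\in\words^{\be_r}$, then $\bu_r\leq\bl_r$ for {\em every} $r$. Indeed, there are $v\in L_\bi$ and $z_r\in e(\bu_r)R_{\be_r}$ such that $(z_1\otimes\dots\otimes z_k)v\neq0$. The tensor factors commute, so any one of them can be applied first. Hence, for each $r$,
$$
(1\otimes\dots\otimes z_r\otimes\dots\otimes1)v\neq0.
$$
This vector has weight $\bl_1\cdots\bl_{r-1}\bu_r\bl_{r+1}\cdots\bl_k$, which cannot exceed $\bi$. The claim follows.

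Choose an irreducible $R_{\be_1,\dots,\be_k}$-submodule $L_1\boxtimes\dots\boxtimes L_k$ of $V$. By the claim, all weights of $L_r$ are at most $\bl_r$. By adjunction, $L$ is a quotient of $L_1\circ\dots\circ L_k$. So by (\ref{EShuffle}), $\bi$ is the result of a shuffle of weights $\bu_r$ of the modules $L_r$. Lemma~\ref{LShuffle} forces $\bu_r=\bl_r$. Thus $L_r$ is cuspidal with highest weight $\bl_r$.
\end{proof}

\section{Classification of irreducible modules}

\subsection{The induction}
In the next proposition and its proof, modules are considered up to isomorphism and degree shift. Composition factors are counted with multiplicity.

\begin{Proposition}\label{PInd}
Let $0\neq\al\in Q_+$.
\begin{enumerate}
\item[{\rm (a)}] There is exactly one cuspidal $R_\al$-module if $\al\in\De_+$, and none otherwise.
\item[{\rm (b)}] An irreducible $R_\al$-module is determined by its highest weight.
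\item[{\rm (c)}] An ordered product in $\Rep{R_\al}$ with highest weight $\bi$ has exactly one composition factor in which the weight $\bi$ occurs.
\item[{\rm (d)}] If $L$ is cuspidal and $L^{\circ n}\in\Rep{R_\al}$, then $L^{\circ n}$ is irreducible.
\end{enumerate}
\end{Proposition}
\begin{proof}
Assume the result for all non-zero $\ga\in Q_+$ of smaller height than $\al$. For such $\ga$, Proposition~\ref{PKey}, Lemma~\ref{LProduct} and (c) show that the class of an irreducible $R_\ga$-module differs from the class of an ordered product by classes of irreducible modules with smaller highest weights. Hence the classes of ordered products span $G_\ga$.

Let $Y$ be the set of highest weights of the ordered products in $\Rep{R_\al}$ with at least two factors. By (a) for smaller heights, each $\bi\in Y$ comes from just one such product $M(\bi)$, and $Y$ is in bijection with the multisets of at least two positive roots with sum $\al$. So by Lemma~\ref{LPoly} the number of irreducible $R_\al$-modules is
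\begin{equation}\label{ECount}
\operatorname{rank}G_\al=
\begin{cases}
|Y|&\text{if $\al\notin\De_+$,}\\
|Y|+1&\text{if $\al\in\De_+$.}
\end{cases}
\end{equation}
By Lemma~\ref{LProduct}, the irreducible quotients of $M(\bi)$ have highest weight $\bi$, which is not Lyndon. By Proposition~\ref{PKey}, every non-cuspidal irreducible $R_\al$-module is such a quotient for some $\bi\in Y$. We prove (a)--(c) in two cases.

\smallskip
{\em Case 1: $\al\notin\De_+$.} Choose an irreducible quotient $S(\bi)$ of each $M(\bi)$. These have distinct highest weights, so by (\ref{ECount}) they are all the irreducible modules. This gives (a) and (b).

By Lemma~\ref{LPoly}, $G_\al$ is spanned by products of homogeneous elements of smaller height. It is therefore spanned by products of at least two classes of cuspidal modules. As $G$ is commutative, these products are the classes $[M(\bi)]$. So the square matrix of multiplicities $\big([M(\bi):S(\bj)]\big)_{\bi,\bj\in Y}$ is invertible over $\Z$. Its entries are non-negative and vanish for $\bj>\bi$. Hence its diagonal entries are $1$, which is (c).

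\smallskip
{\em Case 2: $\al\in\De_+$.} Let $\bi\in Y$. Collecting equal factors, write $M(\bi)=\Ind N$, where
$$
N=L_1^{\circ n_1}\boxtimes\dots\boxtimes L_m^{\circ n_m}
$$
and $L_1,\dots,L_m$ are cuspidal with strictly decreasing highest weights. A root is not a proper multiple of another root, so $m\geq2$. Thus $N$ is irreducible, by (d) for smaller heights.

The subspace $1\otimes N$ generates $M(\bi)$, so it meets every proper submodule in zero. It also contains $M(\bi)_\bi$ by (\ref{ETop}), because block permutations preserve the places of each $L_r^{\circ n_r}$. So the weight $\bi$ does not occur in the sum of all proper submodules of $M(\bi)$. Hence $M(\bi)$ has irreducible head, and no other composition factor has the weight $\bi$.

It follows that there are exactly $|Y|$ non-cuspidal irreducible modules, with distinct highest weights. By (\ref{ECount}) one irreducible module remains, and it must be cuspidal. This gives (a)--(c), part (c) being trivial for a product with one factor.

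\smallskip
Finally we prove (d). Let $\bi$ be the highest weight of $M:=L^{\circ n}$. By Lemma~\ref{LProduct}, it occurs in every non-zero quotient of $M$. By (\ref{EDual}) and \S\ref{SSRep}, $M$ is self-dual up to shift, so $\bi$ also occurs in every non-zero submodule. A non-zero proper submodule would now contradict (c).
\end{proof}

\subsection{Standard modules}
For $\be\in\De_+$, let $L_\be$ be the self-dual cuspidal $R_\be$-module given by Proposition~\ref{PInd}(a), and let $\bi(\be)$ be its highest weight. The existence of $L_\be$ is \cite[Hypothesis 6.5]{KR}. We also recover the description of good words due to Lalonde and Ram \cite{LR}.

\begin{Corollary}\label{CGood}
The following conditions on a word are equivalent: it is good; it is the highest weight of an irreducible module; all its Lyndon factors are of the form $\bi(\be)$. In particular, $\be\mapsto\bi(\be)$ is a bijection from $\De_+$ to the set of good Lyndon words.
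\end{Corollary}
\begin{proof}
The characters of the self-dual irreducible modules form a basis of $\f^*$ by Theorem~\ref{TKL}. Their largest words are distinct by Proposition~\ref{PInd}(b). So the first two conditions are equivalent. The last two are equivalent by Lemma~\ref{LProduct} and Propositions~\ref{PKey} and~\ref{PInd}(a).
\end{proof}

Thus a good word can be written uniquely as $\bi=\bi(\be_1)^{n_1}\cdots\bi(\be_m)^{n_m}$ with $\bi(\be_1)>\dots>\bi(\be_m)$ and all $n_r>0$. As in \cite{KR}, its {\em standard module} is
$$
\De(\bi):=L_{\be_1}^{\circ n_1}\circ\dots\circ L_{\be_m}^{\circ n_m}\langle s(\bi)\rangle,
\qquad s(\bi):=\sum_{r=1}^m(\be_r\cdot\be_r)n_r(n_r-1)/4.
$$

\begin{Lemma}\label{LDim}
We have
$$
\qdim\De(\bi)_\bi=\prod_{r=1}^m\big(\qdim(L_{\be_r})_{\bi(\be_r)}\big)^{n_r}\,[n_r]^!_{\be_r}.
$$
In particular, $\qdim\De(\bi)_\bi$ is bar-invariant.
\end{Lemma}
\begin{proof}
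The block permutations $w$ in (\ref{ETop}) correspond to the elements $(\sigma_1,\dots,\sigma_m)$ of $S_{n_1}\times\dots\times S_{n_m}$. The degree of $\psi_we(\bi)$ is $-\sum_r(\be_r\cdot\be_r)\ell(\sigma_r)$, where $\ell$ counts inversions. Now use the identity $q_\be^{n(n-1)/2}\sum_{\sigma\in S_n}q_\be^{-2\ell(\sigma)}=[n]^!_\be$. Bar-invariance follows since the $L_{\be_r}$ are self-dual.
\end{proof}

\subsection{Dual canonical basis}\label{SSDual}
Consider the basis of $\f^*$ dual to the canonical basis of $\f$. Leclerc labels its elements $b_\bi^*$ by the good words, and $\max(b_\bi^*)=\bi$ \cite[Theorem 40]{Lec}. Following \cite{KR}, let $\kappa_\bi$ be the coefficient of $\bi$ in $b_\bi^*$. To compare $\kappa_\bi$ with weight multiplicities we use strings, in the spirit of \cite{BZ}, \cite{BK} and \cite[\S3.2]{KL1}.

For $0\neq x\in\f^*$ define $\partial_i^{(n)}x\in\f^*$ by $u\mapsto x(u\theta_i^{(n)})$, and let $\eps_i(x)$ be the largest $n$ with $\partial_i^{(n)}x\neq0$. Consider the following property of a $Q_+$-homogeneous basis $B$ of $\f^*$.
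\begin{enumerate}
\item[(S)] The empty word lies in $B$, and for all $i$ and $n$ the operator $\partial_i^{(n)}$ maps $\{x\in B\mid\eps_i(x)=n\}$ injectively into $B$.
\end{enumerate}
The dual canonical basis has this property: it is the dual form of \cite[Theorems 14.3.2, 14.4.3]{Lu}. So does the basis of characters of self-dual irreducible modules $L$. Indeed, let $n=\eps_i(\CH L)$. By \cite[Lemmas 3.7, 3.8]{KL1}, the restriction of $L$ to $R_{\al-ni,ni}$ is $N\boxtimes L(i^n)$, where both factors are irreducible and $\qdim L(i^n)=[n]_i^!$, and $L$ is the head of $N\circ L(i^n)$. So $\partial_i^{(n)}\CH L=\CH N$, and $N$ determines $L$. Finally, $N$ is self-dual because its character is bar-invariant.

\begin{Lemma}\label{LKappa}
Let $\{z_\bi\mid\bi\in\words_+\}$ be a basis of $\f^*$ with property {\rm (S)} such that $\max(z_\bi)=\bi$. Then the coefficient of $\bi$ in $z_\bi$ is $\kappa_\bi$.
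\end{Lemma}
\begin{proof}
Fix a sequence $j_1,j_2,\dots$ containing each element of $I$ infinitely often. For a finitely supported sequence $\ba=(a_1,a_2,\dots)$ in $\Z_{\geq0}$, put $\theta^{(\ba)}:=\cdots\theta_{j_2}^{(a_2)}\theta_{j_1}^{(a_1)}$.

Let $x$ belong to a basis with property (S). Apply to $x$ the operators $\partial_{j_1}^{(a_1)},\partial_{j_2}^{(a_2)},\dots$ in turn, each time with the largest exponent giving a non-zero result. We stay inside the basis and eventually reach the empty word. The sequence of exponents $\ba(x)$ is the lexicographically largest $\ba$ with $x(\theta^{(\ba)})\neq0$. By (S), it determines $x$ within the basis, and $x(\theta^{(\ba(x))})=1$.

For $\bi\in\words_+^\al$ write $z_\bi=\sum_{\bj\in\words_+^\al}c_{\bi\bj}b_\bj^*$. Comparing largest words shows that $c_{\bi\bj}=0$ for $\bj>\bi$. Among the $\bj$ with $c_{\bi\bj}\neq0$, let $\pi(\bi)$ be the one for which $\ba(b_\bj^*)$ is largest. Evaluating on the elements $\theta^{(\ba)}$ gives $\ba(z_\bi)=\ba(b^*_{\pi(\bi)})$ and $c_{\bi,\pi(\bi)}=1$. So $\pi$ is an injective map from the finite ordered set $\words_+^\al$ to itself, with $\pi(\bi)\leq\bi$ for all $\bi$. Such a map is the identity. Hence $z_\bi=b_\bi^*+\sum_{\bj<\bi}c_{\bi\bj}b_\bj^*$.
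\end{proof}

\subsection{Irreducible modules}
We can now deduce \cite[Theorem 7.2]{KR}.

\begin{Theorem}\label{TMain}
Let $\al\in Q_+$ and $\bi\in\words_+^\al$.
\begin{enumerate}
\item[{\rm (i)}] The head $L(\bi)$ of $\De(\bi)$ is irreducible.
\item[{\rm (ii)}] The module $L(\bi)$ has highest weight $\bi$, and $\qdim L(\bi)_\bi=\kappa_\bi$.
\item[{\rm (iii)}] The module $L(\bi)$ is self-dual.
\item[{\rm (iv)}] Every irreducible graded $R_\al$-module is isomorphic to a shift of $L(\bj)$ for exactly one $\bj\in\words_+^\al$.
\item[{\rm (v)}] If $\bi$ is a power of a good Lyndon word, then $L(\bi)=\De(\bi)$.
\end{enumerate}
\end{Theorem}
\begin{proof}
The case $\al=0$ is trivial. Every irreducible quotient of $\De(\bi)$ has highest weight $\bi$ by Lemma~\ref{LProduct}. By Proposition~\ref{PInd}(c), only one composition factor has this weight. This proves (i) and the first half of (ii), and shows that $\qdim L(\bi)_\bi=\qdim\De(\bi)_\bi$. The latter is non-zero and bar-invariant by Lemma~\ref{LDim}. So the shift which makes $L(\bi)$ self-dual is zero, and (iii) holds.

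Part (iv) follows from Corollary~\ref{CGood} and Proposition~\ref{PInd}(b), and (v) is Proposition~\ref{PInd}(d). By (iii) and (iv), the $L(\bj)$ are exactly the self-dual irreducible modules. So Lemma~\ref{LKappa} applies to $z_\bj=\CH L(\bj)$ and gives the second half of (ii).
\end{proof}

Combining part (ii) with Lemma~\ref{LDim} gives Leclerc's formula $\kappa_\bi=\prod_r\kappa_{\bi(\be_r)}^{n_r}[n_r]^!_{\be_r}$, which is an input to the proof in \cite{KR}.

\end{document}
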